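\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Singularities and iso-spectral varieties of the coupled finite nonperiodic Toda lattices with indefinite metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $N$-particle Toda lattice with indefinite metrics over a finite-dimensional commutative algebra. It includes the weakly coupled, strongly coupled and $Z_n$-Toda lattices of Li and Li. First we write the solution for arbitrary initial data and find the sharp orders of its poles: where $m$ consecutive $\tau$-functions vanish, the $l$-th component of the $Z_n$-Toda lattice has a pole of order at most $lm+2$, with equality in general. Next we compute, for every $N$, the largest dimension of an iso-spectral variety of the weakly coupled lattice. Finally we treat the $Z_n$-Toda lattice. For $N\ge4$ the Toda invariants have log canonical threshold $\ell=(3N-2)/J+(J-1)/2$, where $J$ is the least positive integer with $J(J+1)\ge6N-4$. The largest dimension is at most $n(2N-1-\ell)$, with equality when $J$ divides $n$. In particular, the iso-spectral varieties have the generic dimension $n(N-1)$ for all $n$ exactly when $N\le4$.
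\end{abstract}

\tableofcontents

\section{Introduction}

The finite nonperiodic Toda lattice is a basic example of an integrable Hamiltonian system. Kodama and Ye \cite{KY1,KY2} inserted signs $s_k=\pm1$ in its potential, solved the resulting lattices with indefinite metrics, and described their blow-ups and iso-spectral manifolds. Li and Li \cite{LL} introduced coupled versions. All of these systems come from the Hamiltonian
\begin{equation}\label{H}
H=\frac12\sum_{k=1}^Ny_k^2+\sum_{k=1}^{N-1}s_ks_{k+1}\exp(x_k-x_{k+1}),\qquad N\ge2,
\end{equation}
with variables in a commutative algebra $A$. The weakly coupled lattice has $A=\R[\e]/(\e^2)$, the strongly coupled lattice has $A=\R\oplus\R$, and the $Z_n$-Toda lattice has $A=Z_n=\R[\e]/(\e^n)$. The Lax matrix is the tridiagonal Hessenberg matrix
\begin{equation}\label{L}
L=\begin{pmatrix}
\alpha_1&1&&\\
\beta_1&\alpha_2&\ddots&\\
&\ddots&\ddots&1\\
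&&\beta_{N-1}&\alpha_N
\end{pmatrix},
\end{equation}
and the invariants are $I_j=\tr L^j$ for $1\le j\le N$.

The inverse scattering solution in \cite{LL} starts from $L\Phi=\Phi\Lambda$ and $\widehat L\Phi+L\widehat\Phi=\widehat\Phi\Lambda$ with $\Lambda$ diagonal, where $L+\e\widehat L$ is the coupled matrix. These equations force $L$ to be diagonalizable and $\widehat L=[\widehat\Phi\Phi^{-1},L]$. They therefore reach only data whose invariants have no coupling part. The $\tau$-function formulas of \cite{LL} leave out vanishing $\beta_k$, and the blow-up statement there is a sufficient condition that gives no pole orders. Later, Lau \cite{Lau} proved the integrability of Toda systems for Takiff algebras. In type $A$ these are the $Z_n$-Toda lattices with definite metrics and invertible $\beta_k$, and he obtained their general solution by jet transformations. For scalar lattices, the singularities were described by Flaschka and Haine \cite{FH} in terms of the flag manifold.

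We remove the restrictions on the data by the factorization method of Kostant and Symes \cite{Ko,Sy}; this step is a direct adaptation of known arguments. We then use the solution to answer two questions that, to our knowledge, have not been treated. The first is how singular the coupled solutions are (Theorem \ref{poles}). The second is how large the iso-spectral varieties of coupled Hessenberg matrices are. Generically they have dimension $n(N-1)$. For full matrices the dimension of the corresponding varieties never jumps, by a theorem of Eisenbud and Frenkel \cite[Appendix]{Mu1}. For the Toda lattice it does. If $d(n,N)$ is the largest dimension, we prove
\begin{equation}\label{summary}
d(2,N)=3N-\min_{1\le\sigma\le N}\Big(\sigma+2\Big\lceil\frac N\sigma\Big\rceil\Big),
\qquad
\lim_{n\to\infty}\frac{d(n,N)}n=2N-1-\ell,
\end{equation}
the second formula for $N\ge4$, with an explicit $\ell=\sqrt{6N}+O(1)$ (Theorems \ref{weak} and \ref{main}). The number $\ell$ is the log canonical threshold of the ideal $(I_1,\dots,I_N)$. This ideal also presents the quantum cohomology of the flag manifold \cite{GK} and defines an affine open part of the Peterson variety \cite{Ko2}.

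Section 2 defines the lattices and states the solution and its pole orders. Section 3 gives the proofs and an example. Section 4 treats the iso-spectral varieties of the weakly coupled lattice, and Section 5 those of the $Z_n$-Toda lattice.

\section{Coupled Toda lattices with indefinite metrics}

Let $A$ be a finite-dimensional commutative real algebra with unit. Put $\alpha_k=-y_k$ and $\beta_k=s_ks_{k+1}\exp(x_k-x_{k+1})$ in the equations of motion of \eqref{H}. Up to constant rescaling, these are the Hessenberg variables of \cite{KY2,LL}.

\begin{definition}
The Toda lattice with indefinite metrics over $A$ is the system
\begin{equation}\label{toda}
\alpha_k'=\beta_k-\beta_{k-1},\qquad \beta_k'=\beta_k(\alpha_{k+1}-\alpha_k),\qquad \beta_0=\beta_N=0,
\end{equation}
with arbitrary initial values in $A$. Equivalently, $L'=[L,L_{<0}]$, where $L_{<0}$ is the strictly lower triangular part of $L$.
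\end{definition}

For initial data $L_0$, define the $\tau$-functions as Wronskians:
\begin{equation}\label{D}
f_j(t)=(e^{tL_0})_{1j},\qquad D_0=1,\qquad D_k=W(f_1,\dots,f_k).
\end{equation}
In particular $D_N=e^{t\tr L_0}$, as the proof below shows.

\begin{proposition}\label{solution}
For every $L_0$, the solution of \eqref{toda} is
\begin{equation}\label{sol}
\alpha_k=\Big(\log\frac{D_k}{D_{k-1}}\Big)',\qquad
\beta_k=\beta_k(0)\frac{D_{k+1}D_{k-1}}{D_k^2}=(\log D_k)''.
\end{equation}
It exists exactly on the largest interval around $0$ on which all $D_k(t)$ are invertible in $A$.
\end{proposition}

The algebra $A$ is a product of local algebras $K\oplus\m$, where $K=\R$ or $\C$ and $\m$ is a nilpotent ideal. The lattice splits accordingly, so we may take $A$ local. A bar denotes reduction modulo $\m$. Then $D_k$ is invertible if and only if $\bar D_k\ne0$. For the weakly coupled lattice this means that the coupling part of $D_k$ plays no role in whether a blow-up occurs. The coupling does affect the order of the pole.

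\begin{theorem}\label{poles}
Let $A$ be local. Suppose that $\bar D_{p+1},\dots,\bar D_{p+m}$ vanish at $t_0$, while $\bar D_p$ and $\bar D_{p+m+1}$ do not. Let $p<k\le p+m$ and $z=t-t_0$.
\begin{enumerate}
\item[(i)] Modulo $\m^{l+1}$, the function $\beta_k$ has a pole of order at most $lm+2$ at $t_0$.
\item[(ii)] Let $A=Z_n$ with $n\ge2$, and write $L_0=\bar L_0+\e L_1+\cdots$ and $\beta_k=\sum_l\beta_{k,l}\e^l$. There is a nonzero linear form $\gamma$ in $L_1$, depending only on $\bar L_0$, $t_0$ and $k$, such that
\begin{equation}\label{lead}
\beta_{k,l}=(-1)^{l-1}m(lm+1)\,\gamma^l\,z^{-lm-2}+O(z^{-lm-1}),\qquad 1\le l<n.
\end{equation}
\end{enumerate}
\end{theorem}

Thus all components attain the bound when $L_1$ lies outside one hyperplane, and none with $l\ge1$ attains it when $L_1$ lies in that hyperplane.

\section{The factorization method}

Let $g$ commute with $L_0$ and have invertible leading principal minors. Write $g=ub$, with $u$ lower unitriangular and $b$ upper triangular, and put
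\begin{equation}\label{dress}
L_0^{\,g}=u^{-1}L_0u=bL_0b^{-1}.
\end{equation}
The first expression has ones on the superdiagonal and zeros above it. The second has zeros below the subdiagonal, and its subdiagonal entries are $\beta_k(0)b_{k+1,k+1}/b_{kk}$. Hence $L_0^{\,g}$ again has the form \eqref{L}. For $g=e^{tL_0}$ we denote it by $\varphi_t(L_0)$.

\begin{proof}[Proof of Proposition \ref{solution}]
The $i$-th coordinate row is $e_1^TP_{i-1}(L_0)$ for a monic polynomial $P_{i-1}$ of degree $i-1$. So the $i$-th row of $e^{tL_0}$ is obtained by applying $P_{i-1}(d/dt)$ to the first row. Therefore $D_k$ is the $k$-th leading principal minor of $e^{tL_0}$, and $b_{kk}=D_k/D_{k-1}$.

Put $L=\varphi_t(L_0)$. Differentiating $e^{tL_0}=ub$ gives $L=u^{-1}u'+b'b^{-1}$. Hence $u^{-1}u'=L_{<0}$, $\alpha_k=b_{kk}'/b_{kk}$ and $L'=[L,L_{<0}]$. Together with $(\alpha_1+\dots+\alpha_k)'=\beta_k$, this proves \eqref{sol}. On the interval in the statement we have $D_k=\exp\int_0^t(\alpha_1+\dots+\alpha_k)$. If the solution extended to a finite end point, every $D_k$ would be invertible there, which is impossible.
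\end{proof}

The next lemma, for $A=\C$, is a form of the embedding into the flag manifold used in \cite{FH}. For a monic polynomial $P$ of degree $N$, call a complete flag $V_1\subset\dots\subset V_N$ in the solution space of $P(d/dt)f=0$ \emph{admissible} if $d/dt$ maps $V_k$ into $V_{k+1}$ for $k<N$. Since $(f_1,\dots,f_N)'=(f_1,\dots,f_N)L_0$, the spaces $\langle f_1,\dots,f_k\rangle$ form an admissible flag for the characteristic polynomial of $L_0$.

\begin{lemma}\label{flags}
At each time $t$ at which the Wronskians of all $V_k$ are nonzero, an admissible flag determines a matrix $L(t)$ of the form \eqref{L} with characteristic polynomial $P$. It depends continuously on $(P,V)$, and $L(t_2)=\varphi_{t_2-t_1}(L(t_1))$. The flag of $L_0$ has $L(0)=L_0$.
\end{lemma}

\begin{proof}
There are unique $g_j\in V_j$ with $g_j(t+z)=z^{j-1}/(j-1)!+O(z^j)$, and they depend continuously on $(P,V)$. The derivative $g_j'$ lies in $V_{j+1}$. Comparing orders at $t$ gives $g_j'=g_{j-1}+\alpha_jg_j+\beta_jg_{j+1}$, with $g_0=g_{N+1}=0$. This defines $L(t)$, and the row $(g_j)$ equals $e_1^Te^{zL(t)}$ at $t+z$. If $e^{(t_2-t_1)L(t_1)}=ub$, then multiplying the row for $t_1$ by $b^{-1}$ gives the row for $t_2$. So $L(t_2)=bL(t_1)b^{-1}$.
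\end{proof}

\begin{proof}[Proof of Theorem \ref{poles}]
We use a standard fact. If the nonzero members of a $k$-dimensional space of analytic functions have the set $S$ of vanishing orders at $t_0$, then its Wronskian has order $\sum_{s\in S}s-\binom k2$ there.

Let $S_k$ be this set for $\langle\bar f_1,\dots,\bar f_k\rangle$. Then $\bar D_k(t_0)\ne0$ if and only if $S_k=\{0,\dots,k-1\}$. The sets $S_k$ increase, and by admissibility $s\in S_k$ with $s\ge1$ implies $s-1\in S_{k+1}$. So if $p+m'$ is the new element of $S_{p+1}$, the following new elements are $p+m'-1,\dots,p$, in this order. The hypothesis gives $m'=m$. Thus
\begin{equation}\label{Sk}
S_{p+i}=\{0,\dots,p-1\}\cup\{p+m-i+1,\dots,p+m\},\qquad1\le i\le m,
\end{equation}
which is the description of the singular points in \cite{FH}. After a constant unitriangular change of the $f_j$ over $K$, the $\bar f_j$ have distinct orders. Let $\omega$ be the order of $\bar D_k$.

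Write $f_j=\bar f_j+f_j^+$, where $f_j^+$ has values in $\m$, and expand $D_k$ multilinearly. A term with $e$ columns of type $f_j^+$ is a combination, with coefficients in $\m^e$, of scalar Wronskians that retain $k-e$ of the $\bar f_j$. The set of orders of such a Wronskian, if it is nonzero, arises from $S_k$ by replacing $e'\le e$ elements. By \eqref{Sk}, the removed elements are at most $p+m$ and the added ones are at least $p$. Since each group consists of distinct integers, the order is at least $\omega-e'm+e'(e'-1)$. Hence
\begin{equation}\label{ratio}
D_k/\bar D_k=1+R_1+\dots+R_k,
\end{equation}
where $R_e$ has values in $\m^e$ and a pole of order at most $em$, and of order less than $em$ if $e\ge2$. Expanding the logarithm of \eqref{ratio} and using $\beta_k=(\log D_k)''$ proves (i).

For $A=Z_n$, let $\gamma$ be the coefficient of $\e z^{-m}$ in \eqref{ratio}. It is linear in $L_1$. For $j\ge2$, the coefficient of $\e^j$ in \eqref{ratio} has a pole of order less than $jm$. So the coefficient of $\e^l$ in the logarithm is $(-1)^{l-1}\gamma^lz^{-lm}/l+O(z^{1-lm})$. Two differentiations give \eqref{lead}.

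To see that the form $\gamma$ is nonzero, take $L_0=\bar L_0^{\,g}$ with $g=1+\e\bar L_0^m=ub$. Then $e^{tL_0}=u^{-1}e^{t\bar L_0}g\,b^{-1}$, so $D_k$ is a constant invertible multiple of the Wronskian of the functions $\bar f_j+\e\bar f_j^{(m)}$, $j\le k$. A term linear in $\e$ has order $\omega-m$ exactly when it replaces the order $p+m$ by $p$. Just one term does so, namely the one that differentiates the function of order $p+m$. Hence $\gamma\ne0$.
\end{proof}

\subsection{Example}

Put $z=1+t$. Substitution shows that
\begin{equation}\label{nil}
\alpha_k=\frac{N+1-2k}{z},\qquad \beta_k=-\frac{k(N-k)}{z^2}
\end{equation}
solves \eqref{toda}, with $D_k=z^{k(N-k)}$. The invariants are constant and tend to zero as $t\to\infty$, so $L$ is nilpotent. Here $m=N-1$ at $t_0=-1$. By Theorem \ref{poles}, the largest pole order that occurs among the $\beta_{k,l}$ in the $Z_n$-Toda lattice is therefore exactly $(n-1)(N-1)+2$.

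For $N=3$, a coupled solution is given by $D_1=(z^2+\e)/(1+\e)$, $D_2=(z^2-\e)/(1-\e)$ and $D_3=1$. It has
\begin{equation}
\beta_1=\frac{2(\e-z^2)}{(z^2+\e)^2}=\sum_{l=0}^{n-1}(-1)^{l-1}\,\frac{2(2l+1)}{z^{2l+2}}\,\e^l,
\end{equation}
in agreement with \eqref{lead} for $m=2$ and $\gamma=1$.

\section{Iso-spectral varieties of the weakly coupled Toda lattices}

Let $M=\C^{2N-1}$ be the space of complex matrices \eqref{L}.

\begin{definition}
For $c\in(\C[\e]/(\e^n))^N$, the iso-spectral variety $X_c$ consists of the matrices \eqref{L} over $\C[\e]/(\e^n)$ with $I_j(L)=c_j$ for all $j$. We put $d(n,N)=\max_c\dim X_c$.
\end{definition}

Each $X_c$ is cut out of $\C^{n(2N-1)}$ by $nN$ equations, so its components have dimension at least $n(N-1)$. The scaling $(\alpha,\beta)\mapsto(R\alpha,R^2\beta)$ multiplies $I_j$ by $R^j$. Letting $R\to0$ and using upper semicontinuity of fibre dimension, we obtain
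\begin{equation}\label{zero}
d(n,N)=\dim X_0 .
\end{equation}
Call a matrix in $M$ \emph{unreduced} if all its $\beta_k$ are nonzero. The vanishing $\beta_k$ cut any matrix in $M$ into unreduced diagonal blocks.

\begin{lemma}\label{euclid}
At an unreduced matrix of size $m$, the differentials of $I_1,\dots,I_m$ are independent. The nilpotent unreduced matrices of size $m$ are parametrized by a nonempty Zariski open set of monic polynomials $Q$ of degree $m-1$. Here $Q$ is the characteristic polynomial after deletion of the first row and column, and $Q(0)\ne0$.
\end{lemma}

\begin{proof}
Let $P$ be the characteristic polynomial. The three-term recurrence for the lower right corners is the Euclidean algorithm for $(P,Q)$. It shows that $P$ and $Q$ are coprime, and it identifies the unreduced matrices with a Zariski open set of pairs of monic polynomials of degrees $m$ and $m-1$. The nilpotent set is nonempty, and contains real points, by \eqref{nil}.
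\end{proof}

So $X_c$ is smooth of dimension $n(N-1)$ wherever all $\beta_k$ are invertible. Any jump in dimension takes place among the remaining data.

\begin{theorem}\label{weak}
For the weakly coupled lattice,
\begin{equation}\label{d2}
d(2,N)=3N-\min_{1\le\sigma\le N}\big(\sigma+2\lceil N/\sigma\rceil\big).
\end{equation}
The real points of $X_0$ have the same dimension.
\end{theorem}

\begin{proof}
The variety $X_0$ consists of the pairs $(L,\widehat L)$ with $L$ nilpotent and $dP_L(\widehat L)=0$, where $P=\det(\lambda-L)$. The nilpotent matrices with blocks of sizes $m_1,\dots,m_r$ form a family of dimension $N-r$. Let $Q_i$ be the polynomial of Lemma \ref{euclid} for the $i$-th block. Let $\widetilde Q_i$ be its analogue with the last row and column deleted, so that also $\widetilde Q_i(0)\ne0$. Varying the blocks and the $\beta_k$ between them, we find that the image of $dP_L$ is spanned by
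\begin{equation}\label{image}
\lambda^j\quad(N-\max_im_i\le j<N),\qquad
\lambda^{N-m_i-m_{i+1}}\widetilde Q_iQ_{i+1}\quad(1\le i<r).
\end{equation}

For the lower bound, take $r=\lceil N/\sigma\rceil$ real blocks of sizes at most $\sigma$. The rank of $dP_L$ is at most $\sigma+r-1$. This gives a real family of dimension at least
$$(N-r)+(2N-1)-(\sigma+r-1)=3N-\sigma-2r.$$

For the upper bound, pair $w\in\C[\lambda]/(\lambda^N)$ with a polynomial by taking the coefficient of $\lambda^{N-1}$ in their product. Let $Y$ be the set of pairs $(L,w)$ such that $L$ is nilpotent and $w$ annihilates \eqref{image}. The fibres of $X_0$ and $Y$ over each $L$ differ in dimension by $N-1$, so $\dim X_0=N-1+\dim Y$.

Fix the block sizes and the order $\sigma$ of $w$. Write $w=\lambda^\sigma w_0$ with $w_0(0)\ne0$, and count $w=0$ as $\sigma=N$. Such $w$ form a family of dimension $N-\sigma$. The first group in \eqref{image} requires $m_i\le\sigma$ for all $i$. Let $h$ be the number of $i$ with $e_i=m_i+m_{i+1}-\sigma-1\ge0$. For each such $i$, the coefficient of $\lambda^{e_i}$ in $w_0\widetilde Q_iQ_{i+1}$ must vanish. Since $e_i\le\deg Q_{i+1}$ and $w_0(0)\widetilde Q_i(0)\ne0$, this is a nontrivial condition on $Q_{i+1}$, whatever $w$ and the preceding block are. So this part of $Y$ has dimension at most $(N-\sigma)+(N-r)-h$.

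Cut the list $m_1,\dots,m_r$ at these $h$ places. Within each of the $h+1$ pieces, neighbouring sizes add up to at most $\sigma$. A piece with $r'$ blocks thus has total size at most $\lceil r'/2\rceil\sigma$. Summing over the pieces gives $\lceil N/\sigma\rceil\le(r+h+1)/2$. Therefore $\dim Y\le2N+1-\sigma-2\lceil N/\sigma\rceil$ on this part, and \eqref{d2} follows.
\end{proof}

The first jump occurs at $N=6$. Two nilpotent blocks of size $3$ give dimension $11$, while the generic dimension is $10$.

\section{Iso-spectral varieties of the $Z_n$-Toda lattices}

For $N\ge4$, let $J$ be the least positive integer with $J(J+1)/2\ge3N-2$. Then $J\le N$. Put
\begin{equation}\label{ell}
\ell=\frac{3N-2}J+\frac{J-1}2,\qquad
\psi(v)=(3N-2)v+\sum_{j=1}^N\max(n-jv,0).
\end{equation}

\begin{theorem}\label{main}
Let $N\ge4$. The ideal $(I_1,\dots,I_N)$ on $M$ has log canonical threshold $\ell$, and for every $n\ge1$,
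\begin{equation}\label{bounds}
n(2N-1)-\min_{v\in\mathbb Z_{\ge0}}\psi(v)\ \le\ d(n,N)\ \le\ n(2N-1-\ell).
\end{equation}
The two bounds coincide when $J$ divides $n$, and they differ by at most $J/4$ when $n\ge J(J+1)$. They also hold for the dimension of the real points of $X_0$.
\end{theorem}

We use two known facts. The log canonical threshold $\operatorname{lct}$ of the ideal is the supremum of the $s$ for which $(\sum_j|I_j|^2)^{-s}$ is locally integrable on $M$ \cite{DK}. Also, $X_0$ is the $(n-1)$-st jet scheme of the scheme $I_1=\dots=I_N=0$, so Musta\c t\u a's formula \cite[Corollary 0.2]{Mu2} reads
\begin{equation}\label{mustata}
\operatorname{lct}=2N-1-\sup_{n\ge1}\frac{d(n,N)}n .
\end{equation}

To estimate the integral, we rescale a nearly nilpotent matrix until its spectrum has size one. The rescaled matrix may be very large, and we bring it back to a bounded region by the Toda flow. The cost of doing so is the Jacobian of the flow.

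The divergence of the vector field \eqref{toda} is $\alpha_N-\alpha_1$. By Liouville's formula, \eqref{sol} and analytic continuation,
\begin{equation}\label{jac}
\det d\varphi_t(L)=\frac{D_N}{D_1D_{N-1}}=\frac1{FG},\qquad F=(e^{tL})_{11},\quad G=(e^{-tL})_{NN}.
\end{equation}
If $e^{tL}=ub$ and $\widetilde L=\varphi_t(L)$, then $e^{t\widetilde L}=bu$. Hence
\begin{equation}\label{inv}
1/F=(e^{-t\widetilde L})_{11},\qquad 1/G=(e^{t\widetilde L})_{NN}.
\end{equation}

\begin{lemma}\label{local}
Let $N\ge4$, $t\in\C$ and $0<c<1$. Suppose that $L_*\in M$ is not nilpotent, and let $q$ be the least index with $I_q(L_*)\ne0$. Then $|I_1\cdots I_{q-1}FG|^{-2c}$ is integrable near $L_*$.
\end{lemma}

\begin{proof}
First, $dI_1,\dots,dI_{q-1}$ are independent at $L_*$. Otherwise there is a nonzero polynomial $g$ of degree at most $q-2$ with $\tr(g(L_*)\,\delta L)=0$ for all variations $\delta L$. By Lemma \ref{euclid}, $g$ is divisible by the characteristic polynomial of every block. So $L_*$ has at most $q-2$ distinct eigenvalues. The equations $I_1=\dots=I_{q-1}=0$ then give a nonsingular Vandermonde system for the multiplicities of the nonzero eigenvalues. Thus there are no nonzero eigenvalues, a contradiction.

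Next we deform $L_*$ without changing its spectrum. For a small polynomial $h$ of degree less than $N$, let $L_h$ be the matrix \eqref{dress} for $L_*$ and $g=e^{h(L_*)}=ub$. Define linear functionals
$$\mu(h)=(e^{tL_*}h(L_*))_{11},\qquad \nu(h)=(e^{-tL_*}h(L_*))_{NN}.$$
Both are nonzero, because $e^{\mp tL_*}$ are polynomials in $L_*$. From $e^{tL_h}=u^{-1}e^{tL_*}gb^{-1}$ and $e^{-tL_h}=be^{-tL_*}g^{-1}u$ we get
\begin{equation}\label{FG}
F(L_h)=\mu(e^h)/b_{11},\qquad G(L_h)=b_{NN}\,\nu(e^{-h}).
\end{equation}
So if $F$ or $G$ vanishes at $L_*$, its differential is nonzero on a vector annihilated by all $dI_j$. If at most one of them vanishes, the vanishing factors of $I_1\cdots I_{q-1}FG$ are part of a coordinate system, and the lemma follows.

Suppose that both vanish. If some $\beta_k$ is zero, then $F$ depends only on the upper corner of $L_*$ cut off by $\beta_k$, and $G$ only on the lower corner. Deforming the two corners separately shows that $dI_1,\dots,dI_{q-1},dF,dG$ are independent. By \eqref{FG}, the same holds if $\mu$ and $\nu$ are not proportional.

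It remains to consider an unreduced $L_*$ with $\nu=\kappa\mu$, $\kappa\ne0$. The vector $e_1$ is cyclic for $L_*$ and for its transpose, so the bilinear form $\mu(h_1h_2)$ on polynomials of degree less than $N$ is nondegenerate. Since $\mu(1)=F(L_*)=0$, the space $\ker\mu$ is the orthogonal complement of the isotropic vector $1$. The form therefore has rank $N-2\ge2$ on $\ker\mu$. On the smooth hypersurface $\mu(e^h)=0$, whose tangent space at $0$ is $\ker\mu$, we have
$$\nu(e^{-h})=\kappa\,\mu(e^h+e^{-h})=\kappa\,\mu(h^2)+O(|h|^4).$$

Consider $G$ on the manifold $I_1=\dots=I_{q-1}=F=0$. If it has nonzero differential at $L_*$, we again have a coordinate system. Otherwise its Hessian there has rank at least two. By the Morse lemma with parameters, there are then coordinates, including $I_1,\dots,I_{q-1},F$, in which $G=z_1z_2+\eta$ with $\eta$ independent of $z_1,z_2$. Finally,
\begin{equation}\label{node}
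\int_{|z_1|,|z_2|<1}|z_1z_2+\eta|^{-2c}\le C\int_{|z_2|<1}|z_2|^{-2c}<\infty
\end{equation}
uniformly in $\eta$, and Fubini's theorem completes the proof.
\end{proof}

\begin{lemma}\label{global}
For $N\ge4$ and $0<\theta<1$, the function $(\sum_j|I_j|^2)^{-\theta\ell}$ is integrable on every bounded set $\Omega\subset M$.
\end{lemma}

\begin{proof}
Put $w_j=1$ for $j<J$, $w_J=\big(3N-2-\binom J2\big)/J$, and $w_j=0$ for $j>J$. By the choice of $J$,
\begin{equation}\label{weights}
0\le w_j\le1,\qquad \sum_jw_j=\ell,\qquad \sum_jjw_j=3N-2 .
\end{equation}
Fix $c\in(\theta,1)$ with $4N(1-c)<(1-\theta)(3N-2)$. Write $\|I\|=\max_j|I_j|^{1/j}$.

We first cover the unbounded set $\Sigma=\{L\in M:1\le\|I(L)\|\le2\}$. Identify each solution space with $\C^N$ by initial values. The pairs $(P,V)$, with $V$ admissible and the invariants of $P$ satisfying $1\le\|I\|\le2$, then form a compact set. The Wronskians of a flag do not vanish identically. So for each pair we can choose $t$ such that the matrix $L_*=L(-t)$ of Lemma \ref{flags} is defined. It is not nilpotent. Choose a bounded neighbourhood $U$ of $L_*$ on which the function in Lemma \ref{local} is integrable and $|I_q|$ is bounded below. All nearby pairs have $L(-t)\in U$. By compactness and Lemma \ref{flags}, finitely many sets $\varphi_t(U)$ cover $\Sigma$, where each $\varphi_t$ is applied on its domain of definition.

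For $R=2,4,8,\dots$, let $\Omega_R=\{L\in\Omega:1\le R\|I(L)\|\le2\}$. Off these sets the integrand is bounded, apart from the null set $I=0$. The scaling $(\alpha,\beta)\mapsto(R\alpha,R^2\beta)$ maps $\Omega_R$ onto a set $\widetilde\Omega_R\subset\Sigma$ of matrices with entries $O(R^2)$. It gives
\begin{equation}\label{scaled}
\int_{\Omega_R}\Big(\sum_j|I_j|^2\Big)^{-\theta\ell}
=R^{-2(3N-2)}\int_{\widetilde\Omega_R}S^{-\theta\ell},\qquad S=\sum_jR^{-2j}|I_j|^2 .
\end{equation}

Consider the part of $\widetilde\Omega_R$ in one set $\varphi_t(U)$, and substitute $\widetilde L=\varphi_t(L)$. This leaves $S$ unchanged. Below, $C$ denotes constants independent of $R$. On $U$ we have $S\ge R^{-2j}|I_j|^2$ for $j<q$, and $S\ge R^{-2q}|I_q|^2\ge R^{-2j}/C$ for $j\ge q$. By \eqref{weights},
\begin{equation}\label{S}
S^{-\theta\ell}=\prod_jS^{-\theta w_j}\le CR^{2\theta(3N-2)}\,|I_1\cdots I_{q-1}|^{-2c}.
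\end{equation}
For $\widetilde L\in\Sigma$, the matrices $e^{\pm t\widetilde L}$ are polynomials in $\widetilde L$ of degree less than $N$ with bounded coefficients. So \eqref{inv} gives $|1/F|,|1/G|\le CR^{2N}$ when $\widetilde L\in\widetilde\Omega_R$. By \eqref{jac}, the real Jacobian of the substitution satisfies
\begin{equation}\label{Jac}
|FG|^{-2}\le CR^{8N(1-c)}\,|FG|^{-2c}.
\end{equation}
Lemma \ref{local}, \eqref{S} and \eqref{Jac} bound \eqref{scaled} by $CR^{-2(1-\theta)(3N-2)+8N(1-c)}$. The exponent is negative, so the sum over $R$ converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{global} gives $\operatorname{lct}\ge\ell$. With \eqref{mustata}, this is the upper bound in \eqref{bounds}.

For the lower bound, fix an integer $v\ge0$ and work modulo $\e^{n+2v}$. The preimage of $X_0$ in this larger space has the same codimension as $X_0$. Impose $\alpha_k=\e^v\widetilde\alpha_k$ and $\beta_k=\e^{2v}\widetilde\beta_k$, which amounts to $(3N-2)v$ linear conditions. Since $I_j(L)=\e^{jv}I_j(\widetilde L)$, membership in $X_0$ means
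$$I_j(\widetilde L)\equiv0\pmod{\e^{\max(n-jv,0)}},\qquad1\le j\le N.$$
The real nilpotent matrix \eqref{nil} at $t=0$ solves these equations. By Lemma \ref{euclid}, their coefficients in $\e$ have independent differentials there. We obtain a real manifold of solutions of codimension $\psi(v)$, which proves the lower bound over both $\R$ and $\C$.

We have $\psi(n/J)=n\ell$. So the bounds coincide when $J$ divides $n$, and \eqref{mustata} gives $\operatorname{lct}=\ell$. If $n\ge J(J+1)$, then within distance one of $n/J$ the function $\psi$ has slope $-x$ on the left and $J-x$ on the right, where $x=J(J+1)/2-(3N-2)\in[0,J)$. Let $y$ be the fractional part of $n/J$. At the two neighbouring integers, $\psi$ exceeds $n\ell$ by $xy$ and $(J-x)(1-y)$. The product of these numbers is at most $J^2/16$, so one of them is at most $J/4$.
\end{proof}

\begin{corollary}
The iso-spectral varieties of the $Z_n$-Toda lattice all have dimension $n(N-1)$ for every $n$ if and only if $N\le4$. Larger ones exist for $N=5$ whenever $n\ge4$, and for $N\ge6$ whenever $n\ge2$.
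\end{corollary}

\begin{proof}
For $N=2$ the map $(I_1,I_2)$ is a submersion. For $N=3$, eliminate $\alpha_2$ and $\beta_2$ by $I_1=I_2=0$. Then $I_3/3=xy+z^3$, where $x=\alpha_1-\alpha_3$, $z=\alpha_1$, and $y$ is $\beta_1$ plus a polynomial in $x,z$. This hypersurface in $\C^3$ has threshold $1$ by \eqref{node}, so Musta\c t\u a's formula gives $d(n,3)=2n$. For $N=4$ we have $\ell=4$, and \eqref{bounds} gives $d(n,4)=3n$.

For $N=5$ and $n=4$ we have $\psi(1)=19$, so $d(4,5)\ge17>16$. For $N\ge6$, the choice $\sigma=\lceil N/2\rceil$ in \eqref{d2} gives $d(2,N)>2(N-1)$. Passing from $n$ to $n+1$ adds $2N-1$ variables and $N$ equations. These equations hold at the origin, which by scaling lies on every component of $X_0$. Hence $d(n+1,N)\ge d(n,N)+N-1$, and an excess persists as $n$ grows.
\end{proof}

For example, $d(5,5)=22$ and $d(6,6)=35$, against the generic values $20$ and $30$. For $N\ge5$ and $n\ge3$ not divisible by $J$, the bounds \eqref{bounds} need not agree, and we have not determined the exact value of $d(n,N)$ in all of those cases.

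\begin{thebibliography}{99}

\bibitem{DK} J.-P. Demailly and J. Koll\'ar, Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds, Ann. Sci. \'Ecole Norm. Sup. 34 (2001), 525--556.

\bibitem{FH} H. Flaschka and L. Haine, Vari\'et\'es de drapeaux et r\'eseaux de Toda, Math. Z. 208 (1991), 545--556.

\bibitem{GK} A. Givental and B. Kim, Quantum cohomology of flag manifolds and Toda lattices, Comm. Math. Phys. 168 (1995), 609--641.

\bibitem{KY1} Y. Kodama and J. Ye, Toda hierarchy with indefinite metric, Physica D 91 (1996), 321--339.

\bibitem{KY2} Y. Kodama and J. Ye, Toda lattices with indefinite metric II: Topology of the iso-spectral manifolds, arXiv:solv-int/9609001.

\bibitem{Ko} B. Kostant, The solution to a generalized Toda lattice and representation theory, Adv. Math. 34 (1979), 195--338.

\bibitem{Ko2} B. Kostant, Flag manifold quantum cohomology, the Toda lattice, and the representation with highest weight $\rho$, Selecta Math. 2 (1996), 43--91.

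\bibitem{Lau} M. Lau, Toda systems for Takiff algebras, arXiv:2207.06348.

\bibitem{LL} J. Li and C. Li, Extensions of the finite nonperiodic Toda lattices with indefinite metrics, arXiv preprint, May 2020.

\bibitem{Mu1} M. Musta\c t\u a, Jet schemes of locally complete intersection canonical singularities, with an appendix by D. Eisenbud and E. Frenkel, Invent. Math. 145 (2001), 397--424.

\bibitem{Mu2} M. Musta\c t\u a, Singularities of pairs via jet schemes, J. Amer. Math. Soc. 15 (2002), 599--615.

\bibitem{Sy} W. W. Symes, Hamiltonian group actions and integrable systems, Physica D 1 (1980), 339--374.

\end{thebibliography}

\end{document}
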